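\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\sf\Large A short proof of the spectral stability}\medskip

{\sf\Large of weak relaxation shocks}\bigskip

{\tt Claude. Autonomous unpublished manuscript}
\end{center}
\bigskip

\hrule\bigskip

\begin{quote}
{\footnotesize
{\sf Abstract:}
We give a short proof of the theorem of Mascia and Zumbrun \cite{MaZu09}
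that weak shock profiles of symmetrizable dissipative relaxation systems
are spectrally stable, the characteristic case included.
Applying the resolvent of the relaxation term to the flux yields an
approximate primitive of the whole eigenfunction, which solves the same
symmetric system up to a small error. Three elementary estimates then
finish the argument. We need no Chapman--Enskog expansion, differentiated
equation, bound on the eigenvalue, diagonalization or exponential weights.
}
\end{quote}
\bigskip

\hrule\bigskip

\section{Introduction}

This note concerns shock layers of the relaxation system
\begin{equation}\label{relax}
 w_t+F(w)_x=Q(w),\qquad w=(u,v)\in\R^n\times\R^r,\quad N=n+r,
\end{equation}
where $F=(f,g)$ and $Q=(0,q)$ are of class $C^2$.
We work in a small neighborhood $\cW=\cU\times\cV$ of an equilibrium,
with $\cU$ and $\cV$ closed balls, on which\\
{\sf i.} the zero set of $q$ is the graph of a function $v^*:\cU\to\cV$;\\
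{\sf ii.} the spectrum of $q_v:=\diff_vq$ lies in the open left half-plane.\\
Then $v^*\in C^2$ and $\diff v^*=-q_v^{-1}q_u$. By compactness, on $\cW$,
\begin{equation}\label{nondeg}
 |v-v^*(u)|\le C|q(u,v)|,\qquad
 |(q_v-\lambda)^{-1}|\le C\quad\text{for }\Real\lambda\ge0.
\end{equation}
The flux of the {\sf relaxed} system is $f^*(u):=f(u,v^*(u))$.

In the frame of the shock, a {\sf profile} is a $C^1$ function
$W=(U,V):\R\to\cW$ with
\begin{equation}\label{profile}
 F(W)'=Q(W),\qquad W(\pm\infty)=W_\pm=(u_\pm,v^*(u_\pm)).
\end{equation}
Its amplitude is $\eps:=|W_+-W_-|>0$. Linearization about $W$ leads to
the eigenvalue problem
\begin{equation}\label{eig}
 \lambda w+\bigl(\diff F(W)\,w\bigr)'=\diff Q(W)\,w.
\end{equation}

\begin{definition}
We call $W$ {\sf spectrally stable} if \eqref{eig} has no nonzero solution
$w\in H^1(\R;\C^N)$ with $\Real\lambda\ge0$ and $\lambda\neq0$.
\end{definition}

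As in \cite{MaZu09}, hypotheses {\sf A} concern the full system,
{\sf B} the relaxed system and {\sf C} the profile. The positive constants
in them do not depend on $\eps$.
\medskip

{\sl
\noindent
{\sf A1.} There is a real symmetric positive definite matrix
$A_0\in C^1(\cW)$ such that $A_0\,\diff F$ is symmetric on $\cW$ and
\[
 \Real\bigl(\xi^*(A_0\,\diff Q)(W_\pm)\,\xi\bigr)
 \le-c\,|\diff Q(W_\pm)\,\xi|^2,\qquad \xi\in\C^N.
\]
{\sf A2.} {\it (Shizuta--Kawashima condition)} For some real
skew-symmetric matrix $K_0$ with $|K_0|\le C$, we have
$\Real(K_0\,\diff F-A_0\,\diff Q)(W_-)\ge c$.
\smallskip

\noindent
{\sf B.} For $u\in\cU$, the matrix $\diff f^*(u)$ has a simple eigenvalue
$\alpha_0(u)$ of modulus less than $c_0$, and its other eigenvalues have
modulus at least $2c_0$. The field $\alpha_0$ is genuinely nonlinear. We
orient and scale its eigenvector $r_0(u)$ so that
\[
 \kappa:=-\diff\alpha_0\,r_0>0,\qquad
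 \tau:=(r_0,\diff v^*r_0)\ \text{ is a unit vector}.
\]
{\sf C.} With $\mu:=|W'|$, we have $\mu\le C\eps^2$ and
$|W'-\mu\,\tau(U)|\le C\eps\mu$ on $\R$.
}

\begin{remark}
These assumptions follow from those of \cite{MaZu09}; see
Appendix~\ref{app}. The conditions {\sf B1--B2} imposed there on the
Chapman--Enskog system are not needed, nor is strict hyperbolicity.
The matrix $\diff F$ may be singular.
\end{remark}

\begin{theorem}[Spectral stability]\label{main}
Assume {\sf A1--A2}, {\sf B} and {\sf C}. If $\eps$ is small enough,
then $W$ is spectrally stable.
\end{theorem}

We now describe the proof. First we block-diagonalize $\diff Q$.
On $\cW$, set
\[
 P:=\begin{pmatrix}I&0\\-q_v^{-1}q_u&I\end{pmatrix},\qquad
 B:=P^{-1}\diff Q\,P=\begin{pmatrix}0&0\\0&q_v\end{pmatrix},
\]
\[
 A:=P^{-1}\diff F\,P=\begin{pmatrix}a&A_{12}\\A_{21}&A_{22}\end{pmatrix},
 \qquad
 S:=P^tA_0P=\begin{pmatrix}S_{11}&S_{12}\\S_{21}&S_{22}\end{pmatrix}.
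\]
These matrices are $C^1$. Both $S$ and $SA$ are symmetric, $S$ is positive
definite, and $a=f_u-f_vq_v^{-1}q_u$ equals $\diff f^*$ at equilibria.
They are evaluated at $W(x)$ unless another state is specified.

From now on the hypotheses of the theorem are in force, $\eps$ is small,
and $w\in H^1$ solves \eqref{eig} with $\Real\lambda\ge0$, $\lambda\ne0$.
Then $B-\lambda$ is invertible, and we define
\begin{equation}\label{Zdef}
 \varphi:=P^{-1}w,\qquad Z=(z,y):=(B-\lambda)^{-1}A\varphi .
\end{equation}
The first block $z$ is the usual primitive of the conserved variable $u$.
The point of \eqref{Zdef} is that the whole vector $Z$ is nearly a primitive
of $\varphi$, uniformly in $\lambda$ (Lemma~\ref{prim}). We can therefore
use the symmetrizer of the full system at the integrated level, and no
reduced system is needed. Put
\[
 |h|_{W'}^2:=\int_\R\mu\,|h|^2\,dx,\qquad
 \cE:=\Real\lambda\,|Z|_{L^2}^2+|y|_{L^2}^2+|Z|_{W'}^2 .
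\]
The first estimate shows that $\cE$ controls the eigenfunction.

\begin{proposition}[Kawashima-type estimate]\label{kawa}
$\ |\varphi|_{L^2}^2\le C\,\cE$.
\end{proposition}

The second uses compressivity of the shock to control $\cE$ by the
transverse part of $z$, which is measured by $az$.

\begin{proposition}[Goodman-type estimate]\label{good}
$\ \cE\le C\,|az|_{W'}^2+C\eps^2|\varphi|_{L^2}^2$.
\end{proposition}

The third bounds that part. It comes from a pointwise bound, and gains a
factor $\eps$ because the profile has total variation $O(\eps)$.

\begin{proposition}[Vertical estimate]\label{vert}
$\ |az|_{W'}^2\le C\eps\,\bigl(\cE+|\varphi|_{L^2}^2\bigr)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Since $Z\in H^1$, the quantity $\cE$ is finite. The three propositions give
$\cE\le C\eps\,\cE$, so $\cE=0$ for small $\eps$.
By Proposition~\ref{kawa}, $\varphi=0$, and hence $w=0$.
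\end{proof}

\subsection*{Discussion and earlier work}

Theorem~\ref{main} is due to Mascia and Zumbrun \cite{MaZu09}. Plaza and
Zumbrun \cite{PlZu04} had obtained it by singular perturbation methods for
invertible $\diff F$. The Jin--Xin model was treated in \cite{Hu03,Li03},
and B\"arlin \cite{Ba24} has since studied a related class of hyperbolic
regularizations by Evans function methods. Existence of profiles in the
characteristic case is proved in \cite{MeZu09,MTZ12}, which refer to
\cite{MaZu09} for stability. We know of no other proof in the present
generality.

The argument of \cite{MaZu09}, which builds on \cite{HuZu02,LiYu04}, starts
with $H^1$ estimates on $w$ and uses them to confine $\lambda$ near the
origin. It then derives a viscous system for $z$ by a Chapman--Enskog
expansion with remainders, and proves a second Kawashima estimate for that
system. Finally it block-diagonalizes the system in a specially normalized
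frame and applies Goodman's weights. Here definition \eqref{Zdef} removes
the $H^1$ estimates, the bound on $\lambda$, the expansion and the second
Kawashima estimate. Proposition~\ref{vert} removes the diagonalization and
the weights.

Several ingredients are borrowed. Integrated variables and the use of
compressivity come from Matsumura and Nishihara \cite{MaNi85} and Goodman
\cite{Go86}. Bounds on the transverse fields that are uniform in $x$, known
as vertical estimates, also go back to Goodman; see \cite{YaZu25} for a
recent variant. The skew-symmetric multiplier is that of Shizuta and
Kawashima \cite{ShKa85}. The change of variables $P$ and the vanishing of
$S_{12}$ at dissipative equilibria are standard \cite{Yo01,MaZu09,MeZu09}.
For conserved variables, dividing the flux by $\lambda$ is a known way to
integrate; see \cite{BHLZ18}. What we add is the extension \eqref{Zdef} of
that device to the nonconserved variables, and the resulting way of closing
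the estimates. As in \cite{MaZu09}, the bounds {\sf C} are assumed, and
nonlinear stability is not addressed.

\subsection*{Notation and basic tools}

We write $\xi^*$ for the conjugate transpose, $\Real M:=(M+M^*)/2$, and
$\langle h,k\rangle:=\int_\R h^*k\,dx$. The constants $c,C>0$ and those in
$O(\cdot)$ depend only on the system and the constants in the hypotheses.
In particular they do not depend on $\lambda$. We write $o(1)$ for a
quantity tending to zero with $\eps$, uniformly in $x$, $\lambda$ and the
profile, and $o(h)$ for $o(1)\,h$.

By {\sf B} and {\sf C}, $\alpha_0(U)'\le-c\mu$. Integrating, we find
\begin{equation}\label{length}
 \int_\R\mu\,dx\le C\eps,\qquad\text{hence}\qquad W=W_-+O(\eps).
\end{equation}
Thus $W'=\mu\,(\tau(u_-)+O(\eps))$, and for each fixed $G\in C^1(\cW)$,
\begin{equation}\label{dot}
 G(W)'=\mu\,\bigl(\dot G+o(1)\bigr),\qquad
 \text{where }\ \dot G:=\diff G(W_-)\,\tau(u_-).
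\end{equation}
In particular, all coefficients have $x$-derivatives of size $O(\mu)$.

Let $L:=\lambda+A\partial_x-B$. For $\psi\in H^1$, integration by parts and
the symmetry of $SA$ give the Friedrichs identity
\begin{equation}\label{fried}
 \Real\langle\psi,SL\psi\rangle
 =\Real\lambda\,\langle\psi,S\psi\rangle-\Real\langle\psi,SB\psi\rangle
  -\tfrac12\langle\psi,(SA)'\psi\rangle .
\end{equation}
Similarly, $\langle\psi',K\psi\rangle$ is real whenever $K$ is a constant
real skew-symmetric matrix.

\section{Integration of the full system}

\begin{lemma}\label{prim}
The function $Z$ belongs to $H^1$, and almost everywhere
\begin{gather}
 |y|+|\lambda Z|\le C|\varphi|,\qquad Z'=\varphi+O(\mu|\varphi|),
 \label{Zbounds}\\
 L\varphi=O(\mu|\varphi|),\qquad LZ=O(\mu|\varphi|).\label{both}
\end{gather}
\end{lemma}

\begin{proof}
For fixed $\lambda$, the matrix $(B-\lambda)^{-1}A$ and its derivative are
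bounded, so $Z\in H^1$. By definition,
\begin{equation}\label{flux}
 (B-\lambda)Z=A\varphi .
\end{equation}
The second block of \eqref{flux} and \eqref{nondeg} give
$|y|\le C|\varphi|$. Since $BZ=(0,q_vy)$, it follows that
$|\lambda Z|=|BZ-A\varphi|\le C|\varphi|$.

Substitute $w=P\varphi$ in \eqref{eig}. As $P^{-1}P'=P'$, we obtain
\[
 (A\varphi)'=(B-\lambda)\varphi-P'A\varphi ,
\]
whence $L\varphi=O(\mu|\varphi|)$. Comparing this equation with the
derivative of \eqref{flux}, we find
\[
 (B-\lambda)(\varphi-Z')=P'A\varphi+B'Z .
\]
The right-hand side has zero first block. Its size is $O(\mu|\varphi|)$,
because $B'Z=(0,q_v'y)$. On vectors with zero first block,
$(B-\lambda)^{-1}$ acts as $(q_v-\lambda)^{-1}$, which is bounded uniformly
in $\lambda$. Hence $\varphi-Z'=O(\mu|\varphi|)$. Finally, \eqref{flux}
says that $LZ=A(Z'-\varphi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kawa}]
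Let $K:=P(W_-)^tK_0P(W_-)$, a constant skew-symmetric matrix. By {\sf A2}
and \eqref{length}, $\Real(KA-SB)\ge c$ along the profile.
Taking $\psi=\varphi$ in \eqref{fried} and using \eqref{both}, we get
\[
 \Real\lambda\,\langle\varphi,S\varphi\rangle
 -\Real\langle\varphi,SB\varphi\rangle\le C\eps^2|\varphi|_{L^2}^2 .
\]
Next, by \eqref{flux},
\[
 \langle\varphi,KA\varphi\rangle
 =\langle\varphi,KBZ\rangle-\lambda\langle Z',KZ\rangle
  -\langle\varphi-Z',K\lambda Z\rangle .
\]
Since $\langle Z',KZ\rangle$ is real, \eqref{Zbounds} yields
\[
 \Real\langle\varphi,KA\varphi\rangle
 \le C|\varphi|_{L^2}|y|_{L^2}
  +C\Real\lambda\,|\varphi|_{L^2}|Z|_{L^2}+C\eps^2|\varphi|_{L^2}^2 .
\]
Adding the two inequalities and absorbing the $\eps^2$ terms, we obtain
\[
 (1+\Real\lambda)\,|\varphi|_{L^2}^2
 \le C|\varphi|_{L^2}|y|_{L^2}+C\Real\lambda\,|\varphi|_{L^2}|Z|_{L^2}.
\]
Young's inequality now gives
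$|\varphi|_{L^2}^2\le C\bigl(|y|_{L^2}^2+\Real\lambda\,|Z|_{L^2}^2\bigr)$.
\end{proof}

\section{Estimates for the integrated variables}

We first record what dissipativity at the end states says about $S$.
For $\xi=(\xi_1,\xi_2)$,
\begin{equation}\label{SB}
 \xi^*SB\xi=\xi_1^*S_{12}q_v\xi_2+\xi_2^*S_{22}q_v\xi_2 .
\end{equation}
At $W_\pm$, the real part is at most $-c|q_v\xi_2|^2$ by {\sf A1}.
Since $\xi_1$ is arbitrary and $q_v$ is invertible,
\begin{equation}\label{ends}
 S_{12}(W_\pm)=0,\qquad \Real(S_{22}q_v)(W_\pm)\le-c .
\end{equation}
The next lemma shows that $S_{12}$ stays negligible between the end states.

\begin{lemma}\label{off}
We have $\dot S_{12}=o(1)$, and $S_{12}=o(\sqrt\mu\,)$ along the profile.
\end{lemma}

\begin{proof}
Integrating \eqref{dot} over $\R$ with $G=S_{12}$ and using \eqref{ends},
we find $\dot S_{12}=o(1)$. Thus $S_{12}'=o(\mu)$. Fix $x$, and set
$s_-:=\int_{-\infty}^x\mu$ and $s_+:=\int_x^{\infty}\mu$. Integrating from
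either end gives $|S_{12}|\le o(1)\min(s_-,s_+)$. It remains to show that
$\min(s_-,s_+)^2\le C\mu(x)$.

Evaluate $\alpha_0$, $r_0$ and $\kappa$ at $U=U(x)$. Let $\ell$ be the
corresponding left eigenvector with $\ell r_0=1$, so that
$\ell\,\diff^2f^*(r_0,r_0)=\diff\alpha_0\,r_0=-\kappa$.
By {\sf C} and \eqref{length}, $u_\pm-U=\pm s_\pm(r_0+O(\eps))$.
Taylor's formula at $U$ then gives
\[
 \ell\bigl(f^*(u_\pm)-f^*(U)\bigr)
 =\pm\alpha_0s_\pm\bigl(1+O(\eps)\bigr)
  -\tfrac12s_\pm^2\bigl(\kappa+o(1)\bigr).
\]
For the sign with $\pm\alpha_0\le0$, the right-hand side is at most
$-cs_\pm^2$. On the other hand, \eqref{profile} gives $f(W)\equiv f^*(u_\pm)$
and $q(W)=O(\mu)$. By \eqref{nondeg}, the left-hand side is therefore
$O(|V-v^*(U)|)=O(\mu)$.
\end{proof}

In the two remaining proofs we use the symmetric matrix
\[
 H:=(SA)_{11}=S_{11}a+S_{12}A_{21}.
\]

\begin{proof}[Proof of Proposition \ref{good}]
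We bound from below the last two terms of \eqref{fried} with $\psi=Z$.
By \eqref{SB}, \eqref{ends}, \eqref{length} and Lemma~\ref{off},
\begin{equation}\label{diss}
 -\Real(Z^*SBZ)\ge c|y|^2-o(\mu)\,|z|^2 .
\end{equation}

In this paragraph all coefficients are evaluated at $W_-$. There $S_{12}=0$
and $\dot S_{12}=o(1)$, so
\[
 \dot H=\dot S_{11}a+S_{11}\dot a+o(1).
\]
Moreover $S_{11}a=H$ is symmetric, so $r_0^tS_{11}$ is a left eigenvector
of $a$ for $\alpha_0$. The vector $\tau$ is tangent to the manifold of
equilibria, on which $a=\diff f^*$. Differentiating $ar_0=\alpha_0r_0$
along this manifold and multiplying by $r_0^tS_{11}$, we get
\[
 r_0^tS_{11}\dot a\,r_0=-\kappa\,r_0^tS_{11}r_0\le-c .
\]
By the spectral gap in {\sf B}, every $\xi\in\C^n$ can be written as
$\xi=\theta r_0+O(|a\xi|)$ with $|\theta|\le C|\xi|$. Consequently
\[
 \xi^*\dot H\xi\le-c|\theta|^2+C|\xi|\,|a\xi|+o(1)|\xi|^2
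 \le-c|\xi|^2+C|a\xi|^2 .
\]

Returning to the profile, we use \eqref{dot}, the relation
$a(W)=a(W_-)+O(\eps)$ and Young's inequality to deduce
\begin{equation}\label{comp}
 -Z^*(SA)'Z\ge-z^*H'z-C\mu|y|\,|Z|
 \ge\mu\bigl(c|Z|^2-C|az|^2-C|y|^2\bigr).
\end{equation}
Insert \eqref{diss} and \eqref{comp} in \eqref{fried}, and absorb the terms
$o(\mu)|z|^2$ and $C\mu|y|^2$. Since $LZ=O(\mu|\varphi|)$ and
$\mu\le C\eps^2$, this gives
\[
 c\,\cE\le C|az|_{W'}^2+C\int_\R\mu|Z|\,|\varphi|\,dx
 \le C|az|_{W'}^2+C\eps\,\cE^{1/2}|\varphi|_{L^2}.
\]
The claim follows by Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vert}]
Let $p:=az+A_{12}y\in H^1$ be the first block of $AZ$. The first block of
$LZ=O(\mu|\varphi|)$ and Lemma~\ref{off} give, respectively,
\[
 p'=-\lambda z+O\bigl(\mu|Z|+\mu|\varphi|\bigr),\qquad
 S_{11}p=Hz+O\bigl(\sqrt\mu\,|z|+|y|\bigr).
\]
Since $z^*Hz$ is real and $|\lambda z|\le C|\varphi|$, it follows that
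\begin{align*}
 (p^*S_{11}p)'
 &=-2\Real\bigl((S_{11}p)^*\lambda z\bigr)
   +O\bigl(\mu|Z|^2+\mu|Z|\,|\varphi|\bigr)\\
 &=-2(\Real\lambda)\,z^*Hz+O\bigl(\mu|Z|^2+|y|^2+|\varphi|^2\bigr).
\end{align*}
Integrating from $-\infty$, where $p$ vanishes, we obtain
$|p|_{L^\infty}^2\le C\bigl(\cE+|\varphi|_{L^2}^2\bigr)$.
Hence, by \eqref{length},
\[
 |az|_{W'}^2\le2|p|_{L^\infty}^2\int_\R\mu\,dx+C\eps^2|y|_{L^2}^2
 \le C\eps\bigl(\cE+|\varphi|_{L^2}^2\bigr).\qedhere
\]
\end{proof}

\appendix

\section{Comparison of hypotheses}\label{app}

We check that Theorem~\ref{main} contains the main theorem of
\cite{MaZu09}. Nothing in this appendix is used in the proof above.

Our {\sf A1} is {\sf A1} of that paper. Our {\sf A2} is its {\sf A2} at the
single state $W_-$, with uniform constants by compactness. Our {\sf B} is
its {\sf B3}. The arXiv version of \cite{MaZu09} prints $\diff_uq$ for the
square matrix $\diff_vq$ in {\sf ii}. It also announces $Q\in C^1$, but its
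proof uses $\diff^2Q$ and $\diff^3F$, so our $C^2$ assumption adds nothing
to what is used there.

Hypothesis {\sf C} of \cite{MaZu09} consists of the bounds
$\mu\le C\eps^2$ and $|W''|\le C\eps\mu$, together with the requirement that
$W'/|W'|$ lie within $O(\eps^2)$ of the principal eigenvector, oriented so
that $\alpha_0$ decreases. That eigenvector is tacitly regarded as an
element of $\R^N$. With the natural lift $\tau$, our {\sf C} follows at
once. In fact the choice of lift does not matter. The two bounds and
\eqref{profile} give
\[
 \diff Q(W)W'=\bigl(\diff F(W)W'\bigr)'=O(\eps\mu),\qquad
 \diff f(W)W'=0,
\]
and $V-v^*(U)=O(\eps^2)$ by \eqref{nondeg}. Hence
\[
 V'=\diff v^*(U)\,U'+O(\eps\mu),\qquad \diff f^*(U)\,U'=O(\eps\mu).
\]
By {\sf B}, these force $W'=\pm\mu\,\tau(U)+O(\eps\mu)$, and the
orientation selects the plus sign.

Finally, in the usual setting of \cite{Yo01}, the inequality in {\sf A1}
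holds at every equilibrium. Then $S_{12}$ vanishes on the whole equilibrium
manifold, so $\dot S_{12}=0$ and $S_{12}=O(\mu)$ by \eqref{nondeg}. In that
case Lemma~\ref{off} is immediate.

\end{document}
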